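# Sharp mean behaviour of Poincaré Husimi functions in quantum billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaged over the spectrum, the Poincaré Husimi functions of a billiard approach a semicircle in the tangential momentum $p$. We prove this law pointwise, with relative error $O(k^{-1})$, at every boundary point where the tangent satisfies a Lipschitz condition. For smooth boundaries of arbitrary curvature we derive an expansion which is uniform through the glancing momenta $p=\pm1$. It contains a curvature term of relative order $k^{-1/4}$ that is missing from the known uniform approximation. An example shows that the remainders are optimal for each $p\in[-1,1]$. At a corner with straight sides the semicircle law fails at an explicit finite set of momenta, where the mean tends to zero.

## 1 Introduction

Billiards are standard models for comparing eigenfunctions with classical trajectories. For a bounded domain $\Omega\subset\mathbb R^2$ of area $A$, the eigenfunctions solve

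$$\Delta\psi_n+k_n^2\psi_n=0\ \text{ in }\Omega,\qquad \psi_n=0\ \text{ on }\partial\Omega. \tag{1}$$

Projecting their normal derivatives onto coherent states gives the Poincaré Husimi functions $h_n(q,p)$ [2, 3], which live on the same section as the billiard map.

To recognize scars or localization in these functions one has to know their mean. With $N(k)=\#\{k_n\le k\}$, Bäcker, Fürstberger and Schubert [1] obtained, for $|p|<1$,

$$\mathcal H_k(q,p):=\frac1{N(k)}\sum_{k_n\le k}h_n(q,p)=\frac{2}{\pi A}\sqrt{1-p^2}+O(k^{-1/2}). \tag{2}$$

Near $|p|=1$ they gave a uniform approximation by a parabolic cylinder function, with stated relative error $O(k^{-1/2})$. They also argued that both formulas persist at corners of star-shaped billiards, possibly with slower convergence. Their starting point is a formal multiple reflection expansion [4].

The weak form of (2) was proved by Hassell and Zelditch for piecewise smooth domains [5]; see also [6, 7] on boundary quantum ergodicity. Barnett and Hassell bounded sums of boundary functions over unit spectral windows [8]. The closest result is due to Han, Hassell, Hezari and Zelditch [9]. For $C^\infty$ boundaries, and away from glancing, they showed that the smoothed spectral sum is a pseudodifferential operator with symbol $\sqrt{1-p^2}$. This justifies (2) in that setting, and an error $O(k^{-1})$ can be extracted from it. Pointwise Weyl laws for Husimi functions on closed analytic manifolds were obtained by Zelditch [10]. To our knowledge no pointwise law has been proved at glancing, at boundary points of low regularity, or at corners.

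In this paper we treat these three cases. Section 2 expresses the mean as the energy of a wave emitted by the boundary. In section 3 we deduce the semicircle law with the sharp remainder under a Lipschitz condition on the tangent at the single point $q$ (Theorem 1). Sections 4 and 5 give the uniform expansion, without any convexity assumption (Theorem 2). Section 6 shows that the remainders are optimal (Theorem 3), and section 7 deals with corners (Theorem 4). Theorems 2 and 4 correct the statements of [1] on glancing and on corners.

## 2 Husimi functions and waves emitted by the boundary

Throughout, $\Omega$ is a bounded Lipschitz domain, the $\psi_n$ are real and orthonormal, and $u_n=\partial_{\hat n}\psi_n$ is the outer normal derivative. We fix $q\in\partial\Omega$ and measure arc length $s$ from $q$. For $\operatorname{Im}b>0$ and $|p|\le2$ put

$$a_k(s)=\Big(\frac{k\operatorname{Im}b}{\pi}\Big)^{1/4}\chi(s)e^{ikbs^2/2},\qquad c_k(s)=e^{ikps}a_k(s),$$

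$$h_n=\frac{|\langle c_{k_n},u_n\rangle|^2}{2\pi k_n},\qquad S(k)=\sum_{k_n\le k}h_n .$$

Here $\chi$ is an even smooth cutoff, equal to one near $0$ and supported in $|s|\le r$, with $r\le1$ small. In [1] the Gaussian is periodized instead. By (3) below this changes $h_n$ by $O(e^{-ck_n})$, and $S$ by $O(1)$. The letter $M$ denotes an arbitrarily large exponent.

We use one regularity fact. Suppose that $v\in H^1(\Omega)$, $\Delta v\in L^2(\Omega)$ and $v|_{\partial\Omega}\in H^1(\partial\Omega)$. Then $\partial_{\hat n}v\in L^2(\partial\Omega)$ by Nečas' theorem [11, Theorem 4.24], and $v$ can be approximated in all these norms by functions in $C^\infty(\overline\Omega)$ [12, Appendix A]. Identities of Rellich type [13] therefore hold for $v$.

We first recall the window bound of [8], whose proof applies here. Let $v$ be a normalized combination of the $\psi_n$ with $|k_n-\tau|\le1$. Rellich's identity with a smooth field transversal to the boundary gives

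$$\|\partial_{\hat n}v\|^2\le C\big(\|(\Delta+\tau^2)v\|\,\|\nabla v\|+\|\nabla v\|^2+\tau^2\big)\le C\tau^2 .$$

By duality, and Sobolev's inequality in the parameter, every $C^1$ family $g_\tau\in L^2(\partial\Omega)$ satisfies

$$\sum_{|k_n-\tau|\le1}|\langle g_{k_n},u_n\rangle|^2\le C\tau^2\sup_{|\tau'-\tau|\le1}\big(\|g_{\tau'}\|^2+\|\partial_{\tau'}g_{\tau'}\|^2\big). \tag{3}$$

In particular $\sum_{|k_n-\tau|\le1}h_n\le C\tau$.

Choose an even $\zeta\in C_c^\infty(-r,r)$ with $\zeta\ge0$ and $\int\zeta^2=1/2\pi$, and put $\rho=|\hat\zeta|^2$. Then $\int\rho=1$, $\rho>0$ on $[-1,1]$, and $\hat\rho$ is supported in $[-2r,2r]$. Integrating the smoothed sum $D(k)=\sum_n\rho(k-k_n)h_n$ term by term gives

$$\Big|S(k)-\int_1^kD(\tau)\,d\tau\Big|\le C+C_M\sum_n\frac{h_n}{(1+|k-k_n|)^{M}}=O(k). \tag{4}$$

Now let $|p|<1$, and let $a$ be smooth and supported in $|s|\le r$. Let $w$ solve $w_{tt}=\Delta w$, vanish for $t\le-2r$, and have boundary values

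$$f(t,s)=\Phi(t-ps)\,a(s),\qquad \Phi(t)=\zeta(t)e^{-ikt}. \tag{5}$$

Denote by $\mathcal E[a]$ its energy $\frac12\int_\Omega(|w_t|^2+|\nabla w|^2)$ at $t=2r$. The coefficients $w_n=\langle\psi_n,w\rangle$ obey $w_n''+k_n^2w_n=-\langle u_n,f\rangle$. Solving these equations gives

$$\mathcal E[a]=\frac14\sum_\pm\sum_n\rho(k\mp k_n)\,\big|\langle e^{\pm ik_nps}a,u_n\rangle\big|^2 . \tag{6}$$

The terms with the lower sign are negligible. For $|\tau-k|\le k/2$, the function $e^{i\tau ps}(\tau^{-1/2}a_\tau-k^{-1/2}a_k)$ and its $\tau$-derivative have norm $O(k^{-3/2}(1+|\tau-k|))$. Hence (3) and the Cauchy–Schwarz inequality yield

$$D(k)=\frac{2}{\pi k}\,\mathcal E[a_k]+O(1). \tag{7}$$

## 3 Mean behaviour for boundaries of low regularity

In this section we compute $\mathcal E[a_k]$ from conservation laws, by a variant of the classical multiplier method [13, 14]. Let $|p|<1$ and $\gamma=\sqrt{1-p^2}$. Let $\varphi(s)$ be the angle between the unit tangent $\hat t(s)$, defined almost everywhere, and a fixed unit vector $\hat t_0$. We assume that $\varphi(s)\to0$ as $s\to0$, and write $\hat n_0$ for the corresponding outer normal.

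For two solutions $w,w'$ of the wave equation and a constant vector $e$,

$$\frac d{dt}\int_\Omega(w_t\bar w'_t+\nabla w\cdot\nabla\bar w')=\int_{\partial\Omega}(w_t\,\partial_{\hat n}\bar w'+\bar w'_t\,\partial_{\hat n}w), \tag{8}$$

$$\frac d{dt}\int_\Omega(w_t\,\partial_e\bar w'+\bar w'_t\,\partial_ew)=\int_{\partial\Omega}\Big(\partial_{\hat n}w\,\partial_e\bar w'+\partial_{\hat n}\bar w'\,\partial_ew-(e\cdot\hat n)(\nabla w\cdot\nabla\bar w'-w_t\bar w'_t)\Big). \tag{9}$$

We apply these to the solutions $w_\pm$ with boundary values (5), $a=a_k$, which vanish for $\pm t\le-2r$. They are smooth in $t$ with values in the class described in section 2. Put $\nu_\pm=\partial_{\hat n}w_\pm$. Norms and double integrals refer to $[-2r,2r]\times\partial\Omega$. By finite propagation speed, we can choose $r$ so small that $|\varphi|\le\gamma/2$ on the part of the boundary reached by $w_\pm$.

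We have $f_s=-pf_t+g$ with $g=\Phi(t-ps)a_k'(s)$. The errors will be measured by

$$\mathcal R^2:=\|g\|^2+\|\varphi f_t\|^2\le Ck+Ck^2\int\varphi^2|a_k|^2\,ds. \tag{10}$$

Take $e=p\hat t_0-\gamma\hat n_0$, and put $\tilde p=e\cdot\hat t$ and $\tilde\gamma=-e\cdot\hat n$. These differ from $p$ and $\gamma$ by at most $|\varphi|$, so $\tilde\gamma\ge\gamma/2$. Add (8) and (9) with $w=w'=w_+$. The volume integrand is $|w_te+\nabla w|^2\ge0$, and completing the square in the boundary integrand gives

$$\iint\frac{|\tilde\gamma\nu_+-f_t-\tilde pf_s|^2}{\tilde\gamma}\le\iint\frac{|f_s+\tilde pf_t|^2}{\tilde\gamma}\le C\mathcal R^2 .$$

Since $f_t+\tilde pf_s=\tilde\gamma^2f_t+\tilde p(f_s+\tilde pf_t)$, this inequality and its time reversal show that

$$\nu_\pm=\pm\gamma f_t+R_\pm,\qquad\|R_\pm\|\le C\mathcal R. \tag{11}$$

To obtain an error quadratic in $\mathcal R$, we now take $w=w_+$ and $w'=w_-$. The volume terms then vanish at both ends of the time interval. Equation (8) gives

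$$\iint(f_t\bar R_-+R_+\bar f_t)=0, \tag{12}$$

and (9) with $e=\hat n_0$ gives

$$\iint\Big[\cos\varphi\,\big(\nu_+\bar\nu_-+|f_t|^2-|f_s|^2\big)+(\hat n_0\cdot\hat t)\big(\nu_+\bar f_s+\bar\nu_-f_s\big)\Big]=0 .$$

By (11) the two brackets equal

$$\gamma(f_t\bar R_--R_+\bar f_t)+2p\operatorname{Re}(f_t\bar g)+R_+\bar R_--|g|^2$$

and

$$\gamma(f_t\bar g-\bar f_tg)+R_+\bar f_s+\bar R_-f_s .$$

Neither contains a term quadratic in $f_t$. As $\cos\varphi-1$ and $\hat n_0\cdot\hat t$ are $O(|\varphi|)$, the terms with these factors contribute $O(\mathcal R^2)$. Moreover

$$\iint f_t\bar g=\int\Phi'\bar\Phi\,dt\int a_k\bar a_k'\,ds=0,$$

because $a_k$ is even. Together with (12) this gives $\iint R_+\bar f_t=O(\mathcal R^2)$. By (8), therefore,

$$\mathcal E[a_k]=\operatorname{Re}\iint\nu_+\bar f_t=\gamma\|f_t\|^2+O(\mathcal R^2)=\frac{\gamma k^2}{2\pi}+O(\mathcal R^2).$$

Inserting (10) and using (7) and (4), we arrive at the first result.

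**Theorem 1.** *Let $|p|<1$. If $|\varphi(s)|\le C|s|^\alpha$ for almost all $s$ near $0$, with $0<\alpha\le1$, then*

$$\sum_{k_n\le k}h_n(q,p)=\frac{k^2}{2\pi^2}\sqrt{1-p^2}+O(k^{2-\alpha}). \tag{13}$$

*If only $\varphi(s)\to0$ as $s\to0$, the remainder is $o(k^2)$.*

The case $\alpha=1$ covers every point of a $C^{1,1}$ boundary, including the junctions of the stadium. It also covers almost every point of an arbitrary convex billiard, since the tangent angle is then monotone and hence differentiable almost everywhere. Whenever in addition $N(k)=Ak^2/4\pi+O(k)$, as for smooth boundaries [15], the error in (2) becomes $O(k^{-1})$.

## 4 From Husimi functions to the Dirichlet-to-Neumann map

The preceding argument degenerates as $|p|\to1$. In this section we show that the mean is given by a matrix element of a Dirichlet-to-Neumann map, and that this matrix element is almost holomorphic in the energy. We assume that $\partial\Omega$ is $C^\infty$ near $q$, with curvature $\kappa(s)$, positive for a disc. All estimates are uniform for $|p|\le2$.

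With $y$ the distance to the boundary, the metric near $q$ is $J^2ds^2+dy^2$, where $J=1-\kappa(s)y$. We multiply $\kappa(s)$ and $y$ in this formula by cutoffs, in $s$ and $y$ respectively, and keep the notation. This defines a metric on the half plane $y>0$. Put $X=s\partial_s+y\partial_y$. By cutting off at a small enough scale we arrange that

$$|J^{\pm1}-1|+|XJ^{\pm1}|\le1/16 .$$

We choose $r$ much smaller than this scale. Let $H$ be the positive Dirichlet Laplacian of the half plane, and let

$$Q(v,w)=\int(A_1v_sw_s+A_2v_yw_y-\lambda A_3vw)\,ds\,dy,\qquad(A_1,A_2,A_3)=(J^{-1},J,J).$$

Let $f$ be smooth and supported in $|s|\le r$, with extension $F=f(s)\chi(y)$. For $\operatorname{Im}\lambda>0$ let $v_f\in H^1$ solve $(\Delta+\lambda)v_f=0$ with trace $f$, and put

$$\Lambda_f(\lambda)=\langle f,-\partial_yv_f\rangle=Q(v_f,\bar F).$$

With $F_1=-\Delta F$ we have $v_f=F-(H-\lambda)^{-1}(F_1-\lambda F)$ and $-\operatorname{Im}\Lambda_f=\operatorname{Im}\lambda\,\|v_f\|^2$. By the spectral theorem, the measures $-\pi^{-1}\operatorname{Im}\Lambda_f(\lambda+i\varepsilon)\,d\lambda$ with $0<\varepsilon\le1$ have mass at most $C(1+T)^2\|f\|_{H^2}^2$ on $[0,T]$. As $\varepsilon\to0$ they converge to the measure

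$$m\mapsto\langle F_1,m(H)F_1\rangle-2\operatorname{Re}\langle F,Hm(H)F_1\rangle+\langle F,H^2m(H)F\rangle .$$

For the Laplacian of $\Omega$ the same expression equals $\sum_n m(k_n^2)|\langle f,u_n\rangle|^2$, by Green's formula. By finite propagation speed the two agree if $\tau\mapsto m(\tau^2)$ is a Schwartz function with Fourier transform supported in $[-2r,2r]$. This polarizes to pairs $f,g$.

The coherent state in $h_n$ depends on $k_n$. To account for this, expand $\tau^{-1}c_\tau(s)\bar c_\tau(s')$ around $\tau=k$, for $|\tau-k|\le k/2$. Its $j$-th derivative is a finite sum of products $f(s)\bar g(s')$ with $\|f\|_{H^2}\|g\|_{H^2}=O(k^{3-j/2})$. Each Taylor term is tested against $(\tau-k)^j\rho(k-\tau)$, which has the required Fourier support and can be made even at negligible cost. The integral remainder of order $j$ contributes $O(k^{7-j/2})$, by the mass bound and (3). Thus, for all sufficiently small $\varepsilon>0$, depending on $k$,

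$$D(k)=-\frac1{\pi^2}\int_{k/2}^{3k/2}\rho(k-\tau)\operatorname{Im}\Lambda_{c_\tau}(\tau^2+i\varepsilon)\,d\tau+O(k^{-M}). \tag{14}$$

From now on $\Lambda=\Lambda_{c_k}$. We continue it approximately across the real axis by a truncated complex dilation. The idea comes from complex scaling and Mourre theory [16, 17]; scaling was also Ivrii's tool near the boundary [18].

Use the extension $F=c_k(s)\chi(ky)$ and the norm $\|v\|_k^2=\|\nabla v\|^2+k^2\|v\|^2$. Then $\|X^jF\|_k\le C_jk^{(j+1)/2}$. For a large integer $l$ and any function $U$ write

$$[U]_z=\sum_{j\le l}\frac{z^j}{j!}X^jU,\qquad\text{so that}\qquad(\partial_z-X)[U]_z=-\frac{z^l}{l!}X^{l+1}U. \tag{15}$$

Let $Q_z$ be the form with coefficients $([J^{-1}]_z,[J]_z,e^{2z}[J]_z)$. We take

$$z=i\delta,\qquad0\le\delta\le\delta_0:=k^{-8/15},\qquad\lambda\in\mathcal D:=\{|\lambda-k^2|<\tfrac12k^{22/15}\}.$$

For large $k$ we have $|[J^{\pm1}]_z-J^{\pm1}|\le\delta/8$. With $\omega=\delta+\frac12\arg\lambda$ it follows that

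$$-\operatorname{Im}\big(e^{-i\omega}Q_z(v,\bar v)\big)\ge c\,\omega\,\|v\|_k^2\qquad\text{if }\omega\ge\delta/2 .$$

The condition holds if $\operatorname{Im}\lambda>0$, and for $\delta=\delta_0$ it holds on all of $\mathcal D$. In these cases there are unique $v\in[F]_z+H_0^1$ and $w\in[\bar F]_z+H_0^1$ which are $Q_z$-orthogonal to $H_0^1$. For $\delta>0$ their norms are $O(k^{1/2}/\delta)$. Put $\Lambda(\lambda,z)=Q_z(v,w)$, so that $\Lambda(\lambda,0)=\Lambda(\lambda)$.

This number is a differentiable function of the coefficients in $L^\infty$ and the two data $F,G$ in $H^1$, with differential

$$\dot Q(v,w)+Q(\dot F,w)+Q(v,\dot G).$$

A real dilation of the variables leaves it unchanged. Hence the differential vanishes in the direction $(XA_1,XA_2,(X+2)A_3,XF,XG)$, and only the remainders in (15) contribute to the derivative in $z$. For $\operatorname{Im}\lambda>0$ this gives

$$|\partial_\delta\Lambda(\lambda,i\delta)|\le C\delta^l\big(k\delta^{-2}+k^{(l+3)/2}\delta^{-1}\big)\le Ck^{2-(l-2)/30}.$$

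Taking $l$ large, we conclude that $\Lambda^\sharp(\lambda):=\Lambda(\lambda,i\delta_0)$ is holomorphic on $\mathcal D$ and satisfies

$$|\Lambda^\sharp|\le Ck^2\ \text{ on }\mathcal D,\qquad\Lambda=\Lambda^\sharp+O(k^{-M})\ \text{ on }\mathcal D\cap\{\operatorname{Im}\lambda>0\}. \tag{16}$$

## 5 Uniform mean behaviour

We now compute $\Lambda$ far from the real axis and return to the axis by means of (16). Parametrices at such complex energies are known, see Vodev [19]. We give a direct construction, since the coefficients are needed.

Let $\lambda$ lie in the disc $\mathcal D_0$ with centre $k^2+ik^{43/30}$ and radius $\frac12k^{43/30}$. For $|\xi|\le3k$ put $\mu=(\xi^2-\lambda)^{1/2}$ with $\operatorname{Re}\mu>0$. Then

$$ck^{43/60}\le|\mu|\le Ck,\qquad\operatorname{Re}\mu\ge k^{43/30}/(4|\mu|). \tag{17}$$

We work in the layer $0\le y\le Y:=|\mu|k^{-7/5}$, where $J=1-\kappa y$. For

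$$v=\exp(i\xi s-\mu y-B),\qquad B=\int_0^y\beta\,dy',$$

one finds $(\Delta+\lambda)v=E(\beta)v$ with

$$\begin{aligned}E(\beta)={}&2\mu\beta+\beta^2-\beta_y+\kappa J^{-1}(\mu+\beta)+(1-J^{-2})\xi^2\\&+J^{-2}(B_s^2-2i\xi B_s-B_{ss})+\kappa'yJ^{-3}(i\xi-B_s).\end{aligned} \tag{18}$$

Replace the powers of $J$ by Taylor polynomials in $y$ of high order, which is harmless because $Y=O(k^{-2/5})$. All expressions are then sums of monomials $a(s)y^l\xi^n\mu^{-m}$, where $a$ is a product of derivatives of $\kappa$. We call $k^nY^l|\mu|^{-m}$ the size of such a monomial.

Start with $\beta=\kappa y\xi^2/\mu$, of size $k^{3/5}$. It cancels the term $-2\kappa y\xi^2$ in (18), and the other terms have size $O(k^{13/10})$. Then iterate $\beta\mapsto\beta-E(\beta)/2\mu$. All iterates have size $O(k^{3/5})$. In each step the terms $\beta^2$, $\beta_y$ and $\xi B_s$ multiply the size of the error by at most

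$$k^{3/5}/|\mu|,\qquad k^{7/5}/|\mu|^2,\qquad k^{-2/5},$$

respectively, and the remaining terms multiply it by less. By (17) these factors are $O(k^{-1/30})$. After finitely many steps,

$$E(\beta)=O(k^{-M}),\qquad\beta=\kappa y\xi^2/\mu+O(k^{13/10}/|\mu|).$$

Since $\operatorname{Re}(1/\mu)=\operatorname{Re}\mu/|\mu|^2$, (17) gives $|\operatorname{Re}\beta|\le\frac12\operatorname{Re}\mu$ for large $k$. Hence $|v|\le1$, and $|v|\le\exp(-ck^{1/30})$ where the cutoff $\chi(y/Y)$ varies.

The superposition $(2\pi)^{-1}\int_{|\xi|\le3k}\hat c_k(\xi)\chi(y/Y)v\,d\xi$ therefore solves the boundary value problem up to any power of $k^{-1}$. Here the $L^2$ error outside the support of $\kappa$ is estimated by Plancherel's theorem. By coercivity of $Q$,

$$\Lambda(\lambda)=\big\langle c_k,\operatorname{Op}(\mu+\beta|_{y=0})c_k\big\rangle+O(k^{-M})\qquad\text{on }\mathcal D_0, \tag{19}$$

where $\operatorname{Op}$ places functions of $s$ to the left of functions of $\xi$.

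Give $\kappa^{(i)}$ the weight $i+1$, and let $j$ be the total weight of a monomial. By induction in (18), the monomials of $\beta$ satisfy $n\le2j$ and $j+n-m-l=1$. Each weight stabilizes after finitely many iterations, and is the polynomial solution of an equation $2\mu\beta_j-\partial_y\beta_j=$ (known terms). We need three parts of this solution.

- Weight one gives $\beta_1=\kappa y\xi^2/\mu+\kappa\xi^2/2\mu^2-\kappa/2$.
- The terms with $n=2j$ solve $2\mu\beta+\beta^2-\beta_y=2\kappa y\xi^2$. In weight two this gives $-\kappa^2\xi^4(y^2/2\mu^3+y/\mu^4+5/8\mu^5)$, and in weight three the value $15\kappa^3\xi^6/8\mu^8$ at $y=0$.
- The terms with $j=2$, $n=3$ solve $2\mu\beta-\beta_y=i\kappa'\xi^3(y^2/\mu+y/\mu^2)$.

Thus

$$\beta|_{y=0}=\frac{\kappa\lambda}{2\mu^2}+\frac{i\kappa'\xi^3}{2\mu^4}-\frac{5\kappa^2\xi^4}{8\mu^5}+\frac{15\kappa^3\xi^6}{8\mu^8}+\dots, \tag{20}$$

where the omitted terms have $3j-n\ge4$.

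In (19) we expand the coefficients at $s=0$ to high order and remove the cutoffs. Put $\xi=k\eta$. The momentum distribution of the uncut coherent state is

$$G_k(\eta)=\Big(\frac{\sigma k}\pi\Big)^{1/2}e^{-\sigma k(\eta-p)^2},\qquad\sigma=\frac{\operatorname{Im}b}{|b|^2}.$$

Multiplying this state by $s$ multiplies its Fourier transform by $(\eta-p)/b$. So $\Lambda=\Lambda^0+O(k^{-M})$ on $\mathcal D_0$, where $\Lambda^0$ is a finite sum of terms

$$k^{-i/2}\int P\big(\sqrt k(\eta-p)\big)\,\xi^n\mu^{-m}\,G_k(\eta)\,d\eta. \tag{21}$$

Here $P$ is a polynomial and $i$ is the order of the Taylor term.

Shift the contour to $\eta-ik^{-1/2}\tanh\eta$. On it, for all $\lambda\in\mathcal D$, the number $\xi^2-\lambda$ avoids $i[0,\infty)$ and has modulus at least $ck^{3/2}$. The Gaussian grows only by a bounded factor. Hence $\Lambda^0$ extends holomorphically to $\mathcal D$, and is $O(k)$ there. Apart from the leading term $\mu$, the term (21) is of order

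$$k^{\,n-3m/4-i/2}=k^{(3+n-3j-2i)/4}. \tag{22}$$

By (16), $\Lambda^\sharp-\Lambda^0$ is $O(k^2)$ on $\mathcal D$ and $O(k^{-M})$ on $\mathcal D_0$. Apply Hadamard's three circles theorem about the centre of $\mathcal D_0$, with radii $\frac12k^{43/30}$, $k^{43/30}$ and $\frac14k^{22/15}$. It gives

$$\Lambda(k^2+i\varepsilon)=\Lambda^0(k^2+i\varepsilon)+O(k^{-M/2})\qquad\text{uniformly for }0<\varepsilon\le1. \tag{23}$$

By (22), the only contributions larger than $k^{-1/4}$ come from $\mu$, from the terms displayed in (20) at $s=0$, and from the Taylor term $\kappa's\lambda/2\mu^2$. The last one is averaged with $s$ replaced by

$$(\eta-p)/\bar b=\big(\operatorname{Re}b^{-1}+i\sigma\big)(\eta-p).$$

Since $\sigma(\eta-p)G_k=-G_k'/2k$, an integration by parts turns the part with $i\sigma$ into $-i\kappa'\lambda\xi/2\mu^4$. This cancels the second term of (20) up to $O(k^{-1/2})$. In the last two terms of (20) we may replace $\xi^2=\lambda+\mu^2$ by $\lambda$, with error $O(k^{-1/4})$.

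At $\lambda=k^2$ we have $\mu^2=k^2(-x-i0)$ with $x=1-\eta^2$. For $\nu=\frac12,-1,-\frac52,-4$, the distribution $-\operatorname{Im}(-x-i0)^\nu$ equals, respectively,

$$x_+^{1/2},\qquad-\pi\delta(x),\qquad-x_+^{-5/2},\qquad-\tfrac\pi6\delta'''(x),$$

where $x_+^{-5/2}$ is defined by analytic continuation. Therefore $-\pi^{-2}\operatorname{Im}\Lambda^0(k^2)=d(k)+O(k^{-1/4})$, where, with $\kappa$ and $\kappa'$ evaluated at $q$,

$$\begin{aligned}d(k)=\frac1{\pi^2}\int G_k(\eta)\Big[\,&k(1-\eta^2)_+^{1/2}-\frac\pi2\big(\kappa+\kappa'\operatorname{Re}(b^{-1})(\eta-p)\big)\delta(1-\eta^2)\\&+\frac{5\kappa^2}{8k}(1-\eta^2)_+^{-5/2}-\frac{5\pi\kappa^3}{16k^2}\,\delta'''(1-\eta^2)\Big]d\eta .\end{aligned} \tag{24}$$

By (14) and (23), $D(k)=\int_1^\infty\rho(k-\tau)d(\tau)\,d\tau+O(k^{-1/4})$. Put

$$\theta=\big((1-p^2)_++k^{-1/2}\big)^{1/2}.$$

The first term of (24) is $O(k\theta)$ by the Cauchy–Schwarz inequality, and the others are $O(k^{1/2})$ by (22). As $\rho>0$ on $[-1,1]$, it follows that $\sum_{|k_n-k|\le1}h_n=O(k\theta)$. Using this bound in (4), we obtain the uniform law.

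**Theorem 2.** *Let $\partial\Omega$ be $C^\infty$ near $q$, and let $d$ be given by (24). Then, uniformly for $|p|\le2$,*

$$\sum_{k_n\le k}h_n(q,p)=\int_1^kd(\tau)\,d\tau+O\Big(k\sqrt{(1-p^2)_++k^{-1/2}}\Big). \tag{25}$$

The relative error is $O(k^{-1})$ on the whole interval $-1\le p\le1$. At $p=\pm1$, expanding $1-\eta^2$ at the endpoint reduces (24) to Gamma integrals, and

$$\begin{aligned}\pi^2\sum_{k_n\le k}h_n(q,\pm1)={}&\frac{4\,\Gamma(3/4)}{7\sqrt{2\pi}}\,\sigma^{-1/4}k^{7/4}-\frac{\sqrt{\pi\sigma}}6\,\kappa\,k^{3/2}\\&-\frac{\Gamma(1/4)}{\sqrt{2\pi}}\Big(\frac{\sigma^{-3/4}}{20}+\frac{\kappa^2\sigma^{5/4}}{12}\Big)k^{5/4}+O(k^{3/4}).\end{aligned} \tag{26}$$

The first term agrees with the parabolic cylinder formula of [1]. The second is absent there, and is smaller only by a factor of order $\kappa k^{-1/4}$. So the relative error $O(k^{-1/2})$ stated in [1] does not hold at glancing when $\kappa(q)\ne0$.

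The term proportional to $\kappa$ in (24) is $-\frac{\kappa}{4\pi}\big(G_k(1)+G_k(-1)\big)$, and its integral over $p$ is $-\kappa/2\pi$. A curvature correction to the mean of $|u_n(q)|^2/k_n^2$ was found in [4]. Equation (24) places this correction in the glancing layers $\big||p|-1\big|\lesssim k^{-1/2}$.

## 6 Size of the remainder

We show that the remainder in (25), and that in (13) for $\alpha=1$, cannot be reduced in general. Let $\Omega$ be the unit half disc and $q$ the midpoint of its diameter. The eigenfunctions are $C_mJ_m(k\varrho)\sin m\vartheta$, where $m\ge1$, $J_m(k)=0$ and $C_m^2=4/(\pi J_m'(k)^2)$.

We use Hankel's expansion with its error bound [20, §10.17(iv)]:

$$J_m(x)=\sqrt{\frac2{\pi x}}\,\Big[\cos\Big(x-\frac{m\pi}2-\frac\pi4\Big)+O(m^2/x)\Big],\qquad1\le m\le\sqrt x .$$

Fix a small $\epsilon>0$, and let $K=\pi(L+\frac14)$ with $L$ a large integer. For each odd $m\le\epsilon\sqrt K$ there is then an eigenvalue $k=K+O(m^2/K)$, and $C_m^2\ge cK$.

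On the diameter, Bessel's integral gives, up to a constant phase,

$$u(s)=C_m\frac{mJ_m(ks)}s=\frac{C_mk}\pi\int_{-1}^1e^{iks\eta}\sin(m\arccos\eta)\,d\eta .$$

Carrying out the Gaussian integral in $s$, we find that the Husimi function of this state satisfies

$$h\ge ck^{3/2}|I_m|^2-O(e^{-ck}),\qquad I_m=\int_{-1}^1e^{ik(\eta-p)^2/2\bar b}\sin(m\arccos\eta)\,d\eta .$$

First let $p=\cos\vartheta_0$ with $0<\vartheta_0<\pi$. Then

$$I_m=k^{-1/2}\big(c_b\sin m\vartheta_0+O(\epsilon)\big),\qquad c_b\ne0 .$$

The mean of $\sin^2m\vartheta_0$ over odd $m$ is at least $1/2$. So for small $\epsilon$ and large $K$, the function $S$ increases by at least $c\epsilon K$ over an interval of length $O(\epsilon^2)$.

Next let $p=1$; the case $p=-1$ is symmetric. For $m\le\epsilon K^{1/4}$ the substitution $\eta=1-x/\sqrt k$ gives

$$I_m=mk^{-3/4}\Big(\int_0^\infty\sqrt{2x}\,e^{ix^2/2\bar b}\,dx+O(\epsilon^2)+o(1)\Big).$$

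The integral is nonzero, so $h\ge cm^2$. Hence $S$ increases by at least $c\epsilon^3K^{3/4}$ over an interval of length $O(K^{-1/2})$.

In both cases, for small $\epsilon$, a function with derivative $O(k\theta)$ increases by less than half as much. This proves the following.

**Theorem 3.** *Let $q$ be the midpoint of the diameter of the half disc, and let $p\in[-1,1]$. Every $C^1$ function $W$ with $W'(k)=O(k\theta)$ satisfies*

$$\limsup_{k\to\infty}\frac{|S(k)-W(k)|}{k\theta}>0 .$$

In particular, adding further smooth terms to (13) or (26) cannot lower the order of the remainder for this billiard.

## 7 Mean behaviour at corners

Finally, let $\Omega$ coincide near $q$ with a sector of angle $\Theta\in(0,2\pi)$ with vertex $q$, and let $|p|<1$. Reversing $s$ if necessary, we write $p=\cos\vartheta$ with $0<\vartheta\le\pi/2$. We take $\zeta(t)=r^{-1/2}\zeta_1(t/r)$ with $\zeta_1$ fixed.

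Choose an even $Z\in C_c^\infty(\mathbb R\setminus\{0\})$ within $\epsilon$ of $(\operatorname{Im}b/\pi)^{1/4}e^{ibx^2/2}$ in $L^2$, and put $a(s)=k^{1/4}Z(\sqrt k\,s)$. By (3) and (6), for large $k$,

$$\mathcal E[a]^{1/2}=\mathcal E[a_k]^{1/2}+O(\epsilon k),$$

with a constant independent of $r$.

Each side of the sector now emits a beam

$$U=\Phi(t-e\cdot x)\,a(\ell(x))$$

along a half strip which avoids the vertex. Here $x$ is measured from $q$, and $e$ is the inward unit vector with tangential component $p$. The function $\ell$ is linear, constant along $e$, and equal to $s$ on the emitting side.

Fold the two half strips into the sector by successive reflections, changing the sign at each reflection. There are finitely many reflections, all within $O(k^{-1/2})$ of the vertex. The sum $w^0$ of the folded beams has exactly the boundary values (5). Moreover,

$$(\partial_t^2-\Delta)U=-|\nabla\ell|^2\,\Phi\,a''$$

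has $L^2$ norm at most $C_Zk$. By the energy inequality, $w^0$ differs from the true solution at $t=2r$ by at most $C_Zrk$ in the energy norm.

At that time $w^0$ consists of two outgoing beams, each of energy $\gamma k^2\|Z\|^2/4\pi+o(k^2)$. For large $k$ their supports are disjoint, unless they are parallel and pass the vertex on the same side. In the latter case, tracing the rays backwards shows that one family of rays continues the other, up to dilation.

The radial component of the velocity increases strictly along a ray. It starts at $-p$ for the beam from $s<0$, and at $p$ for the beam from $s>0$. At its $m$-th reflection the first beam has radial velocity $-\cos(\vartheta+m\Theta)$, and this reflection is on the side $s>0$ if $m$ is odd. The exceptional case therefore occurs exactly when

$$2\vartheta+m\Theta=\pi\qquad\text{for some odd }m\ge1. \tag{27}$$

If (27) holds, a ray emitted at $-s$ has its $m$-th reflection at $+s$. Because $a$ is even and $m$ is odd, the reflected beam has boundary values $-f$ there. It cancels the second beam, and $w^0$ vanishes at $t=2r$. If (27) fails, the two energies add.

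We insert this into (7) and (4), and let first $k\to\infty$, then $r\to0$, then $\epsilon\to0$. Together with Weyl's law $N(k)\sim Ak^2/4\pi$, this determines the limit.

**Theorem 4.** *At a corner of angle $\Theta$ with straight sides, and for $|p|<1$,*

$$\lim_{k\to\infty}\mathcal H_k(q,p)=\begin{cases}0&\text{if }|p|=\sin(m\Theta/2)\text{ for an odd }m\ge1\text{ with }m\Theta<\pi,\\[1ex]\dfrac2{\pi A}\sqrt{1-p^2}&\text{otherwise.}\end{cases}$$

For example, the limit vanishes at $p=\pm1/\sqrt2$ at a corner of a square, and at $p=\pm1/2$ at a corner of an equilateral triangle. These points carry no mass, so the weak form of (2) is unaffected. The pointwise form, however, fails even for convex polygons.

## 8 Summary

The semicircle law for Poincaré Husimi functions holds pointwise at every boundary point where the tangent is continuous. Its relative error is $O(k^{-1})$ where the tangent satisfies a Lipschitz condition. On smooth parts of the boundary, (24) and (25) keep this accuracy uniformly up to glancing, where curvature enters at relative order $k^{-1/4}$. The half disc shows that these errors are optimal for every $p\in[-1,1]$. At a straight-sided corner the mean vanishes at finitely many momenta, determined by the angle, and follows the semicircle elsewhere. We have not decided whether the exponent in (13) is optimal for $\alpha<1$, and corners with curved sides are not treated.
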